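# The $B\to K\pi$ Sum Rules at Arbitrary Strong Phases from $B\to K\pi$, $B\to K\bar K$ and $B\to\pi\pi$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard model corrections to the Lipkin and CP-asymmetry sum rules in $B\to K\pi$ are obtained without expanding in strong phases or in tree-to-penguin ratios. We determine the CP sum-rule parameter $I_{K\pi}$ in two ways, neither using $B\to K^0\pi^0$ data. The first applies SU(3) only to the correction term, keeps every flavor topology, and needs no heavy quark expansion. It gives $-0.028\le I_{K\pi}\le-0.022$, with an experimental error of about $0.005$ on each endpoint. The second uses factorization, with the color-suppressed amplitude left free, and is solved in closed form. Including estimates of SU(3) breaking and annihilation, it gives $I_{K\pi}=-0.025\pm0.007$, and $0.015\pm0.011$ for the Lipkin sum. The error on $I_{K\pi}$ is half that of the SCET analysis and two thirds that of the NNLO QCD factorization result. We also show that isospin alone cannot make the CP sum rule exact.

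## I. Introduction

The four $B\to K\pi$ decays are dominated by one isoscalar penguin amplitude, which is difficult to compute. Combinations of observables in which it cancels test the isovector $b\to s\bar qq$ interaction. Define

$$a_1=\sqrt2A(\pi^0K^-),\quad a_2=A(\pi^+K^-),\quad a_3=-\sqrt2A(\pi^0\bar K^0),\quad a_4=A(\pi^-\bar K^0). \tag{1}$$

A bar denotes the CP-conjugate process and a star denotes complex conjugation. We normalize to the CP-averaged $\pi^-\bar K^0$ rate and write

$$|a_i|^2=1+R_i+\Delta_i,\qquad |\bar a_i|^2=1+R_i-\Delta_i,\qquad R_4=0, \tag{2}$$

so that $\Delta_i=(1+R_i)A_{\rm CP}^{(i)}$ as in Ref. [1]. The Lipkin sum rule [2] and the CP sum rule [3,4] say that

$$L=R_1-R_2+R_3,\qquad D=\Delta_1-\Delta_2+\Delta_3-\Delta_4 \tag{3}$$

are small. Experiments quote $I_{K\pi}=-D/(1+R_2)$ and compare it with zero. Belle II finds $-0.03\pm0.13\pm0.04$ [5]. Our inputs are listed in Table I.

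| Mode | ${\rm Br}\times10^6$ | $A_{\rm CP}$ | $S$ |
|---|---|---|---|
| $\pi^0K^-$ | $13.2\pm0.4$ | $0.027\pm0.012$ | |
| $\pi^+K^-$ | $20.0\pm0.4$ | $-0.0831\pm0.0031$ | |
| $\pi^0\bar K^0$ | $10.1\pm0.4$ | $0.00\pm0.08$ | |
| $\pi^-\bar K^0$ | $23.9\pm0.6$ | $-0.003\pm0.015$ | |
| $\pi^+\pi^-$ | $5.37\pm0.20$ | $0.314\pm0.030$ | $-0.670\pm0.030$ |
| $\pi^0\pi^0$ | $1.55\pm0.17$ | $0.30\pm0.20$ | |
| $\pi^-\pi^0$ | $5.31\pm0.26$ | | |
| $K^0\bar K^0$ | $1.21\pm0.16$ | $0.0\pm0.4$ | |
| $K^-K^0$ | $1.32\pm0.17$ | | |
| $K^+K^-$ | $0.079\pm0.015$ | | |

*Table I. Data from Refs. [6,7]. The $\pi^0\bar K^0$ row is used only for comparison. We take $\tau_{B^-}/\tau_{B^0}=1.076$ and $f_K/f_\pi=1.193$, and neglect phase space differences.*

Gronau [4] showed that $D$ vanishes in the SU(3) limit if annihilation and the relative phase of the color-suppressed and color-allowed trees are neglected. Bauer, Rothstein and Stewart [1] used the soft-collinear effective theory (SCET) at leading order and varied such phases by $\pm30^\circ$ about zero. They obtained

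$$L=0.028\pm0.021,\qquad D=0\pm0.013. \tag{4}$$

Small phases also led them to predict equal signs for $\Delta_1$ and $\Delta_2$, with $|\Delta_1|\gtrsim|\Delta_2|$. Table I excludes this, so the assumption behind Eq. (4) has to be removed.

The closest earlier work is by Gronau, Pirjol and Zupan [8]. They estimated that interference between trees and electroweak penguins gives a negative violation of one to two percent. The sign and rough size of the effect are therefore due to them. QCD factorization with two-loop penguin corrections gives $I_{K\pi}=-0.005\pm0.011$ [9]. That calculation models annihilation, and it gives $A_{\rm CP}^{(1)}-A_{\rm CP}^{(2)}=0.021^{+0.028}_{-0.046}$, against the measured $0.110\pm0.012$. Transferring hadronic parameters from $B\to\pi\pi$ gives $I_{K\pi}=-0.009\pm0.013$ [10].

Recent analyses disagree. A global fit finds $-0.09\pm0.03$ [11], while Refs. [12] state that isospin makes the sum rule exact. Fits that impose SU(3) on all amplitudes cannot decide the matter, since they describe the data poorly [7,13].

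Here we express the correction through measured quantities and bound the part that is not measured. The tools are known: relations between electroweak penguins and trees [14,15], amplitude triangles [14,16], and the use of $K^0\bar K^0$ to control the $\pi\pi$ penguin [17]. It is also known that the $K\pi$ system becomes solvable with these relations when small amplitudes are dropped [18]. What we add is a two-sided bound on $D$ with no topology neglected, a closed solution for $L$ and $D$ with the symmetry-breaking parameters kept, and the smaller uncertainty that results.

Section II collects the symmetry relations. Section III solves for the amplitude parameters and discusses uncertainties. Section IV applies the results to the data. The appendices contain the SU(3) decomposition and the error propagation. All numbers follow by substitution in the formulas given, without a fit.

## II. Theory Input

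### A. The electroweak Hamiltonian

We use the operator basis of Ref. [1], with $\lambda_p^{(f)}=V_{pb}V_{pf}^*$ and $f=d,s$. In a scheme that respects Fierz symmetry,

$$O_1^u=(\bar ub)_{V-A}(\bar fu)_{V-A},\qquad O_2^u=(\bar fb)_{V-A}(\bar uu)_{V-A}.$$

Up to SU(3) triplets, $O_9=\frac32O_2^u$ and $O_{10}=\frac32O_1^u$. Omitting the small operators $O_{7,8}$, the coefficient of $(O_1^u\pm O_2^u)/2$ is therefore

$$(C_1\pm C_2)(\lambda_u\pm\kappa_\pm\lambda_t),\qquad \kappa_\pm=-\frac32\,\frac{C_9\pm C_{10}}{C_1\pm C_2}.$$

Set $\kappa=\frac12(\kappa_++\kappa_-)$ and $\lambda=\lambda_u+\frac12(\kappa_+-\kappa_-)\lambda_t$. Then $\lambda_u\pm\kappa_\pm\lambda_t=\lambda\pm\kappa\lambda_t$, and

$$H_W=\frac{G_F}{\sqrt2}\Big[\lambda\,(C_1O_1^u+C_2O_2^u)+\kappa\lambda_t\,(C_1O_2^u+C_2O_1^u)\Big]+H_3 . \tag{5}$$

The triplet $H_3$ contains the charm and QCD penguin operators, and is an isoscalar for $f=s$. We have not assumed $\kappa_+=\kappa_-$.

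For each $f$ we choose phases so that $\lambda_t^{(f)}<0$, and define

$$-\kappa\lambda_t^{(s)}/\lambda^{(s)}=q\,e^{i\gamma},\qquad -\kappa\lambda_t^{(d)}/\lambda^{(d)}=q_d\,e^{-i\alpha}. \tag{6}$$

The Wilson coefficients of Ref. [1] give $\kappa_+=0.01381$ and $\kappa_-=0.01294$. With the CKM elements of Ref. [7],

$$q=0.656,\qquad\gamma=65.8^\circ,\qquad q_d=0.0314,\qquad\alpha=91.4^\circ. \tag{7}$$

These angles are numerically almost equal to those of the unitarity triangle.

### B. Parameterization of the amplitudes using SU(2)

Isospin gives $a_1-a_2+a_3-a_4=0$. There are two isovector combinations, and their most general form is

$$\begin{aligned}X&\equiv a_1-a_4=a_2-a_3=x\,(e^{-i\gamma}-q\,\xi),\\ Y&\equiv a_1-a_2=a_4-a_3=x\,(y\,e^{-i\gamma}-q\,z).\end{aligned} \tag{8}$$

The amplitudes $\bar X,\bar Y$ follow from $\gamma\to-\gamma$. We fix the overall strong phase by $x>0$, while $\xi,y,z$ are complex. Together with $a_4$ and $\bar a_4$, these make up the 11 real parameters allowed by isospin. Equation (8) remains valid when $O_{7,8}$ are included. Roughly, $y$ is the color-suppressed tree and $z$ is the color-allowed electroweak penguin.

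### C. Sum rules in $B\to K\pi$

Since $a_2=a_3+X$, $a_4=a_3+Y$ and $a_1=a_3+X+Y$,

$$\begin{aligned}L+D&=|a_1|^2-|a_2|^2+|a_3|^2-|a_4|^2=2\,{\rm Re}(XY^*)\\&=2x^2\,{\rm Re}\big[y+q^2\xi z^*-q\,(z+\xi y^*)e^{i\gamma}\big].\end{aligned}$$

The same expression with $\gamma\to-\gamma$ gives $L-D$. Hence, exactly,

$$L=2x^2\,{\rm Re}\big[y+q^2\xi z^*-q\cos\gamma\,(z+\xi y^*)\big], \tag{9}$$

$$D=k\,{\rm Im}(z+\xi y^*),\qquad k=2x^2q\sin\gamma. \tag{10}$$

These are the known correction terms [1,4] in our variables.

### D. Additional relations in the SU(3) limit

Normalize the $b\to d$ amplitudes so that $\sqrt2A(\pi^-\pi^0)$ equals $X_d=e^{i\alpha}-q_d$. For any other mode $m$ write

$$d_m=u_me^{i\alpha}-v_m,\qquad \bar d_m=u_me^{-i\alpha}-v_m. \tag{11}$$

The CP average $n_m=\frac12(|d_m|^2+|\bar d_m|^2)$ is measured. It equals $|X_d|^2\,\Gamma_m/[2\Gamma(\pi^-\pi^0)]$, with an extra factor of 2 for $\pi^0\pi^0$. We use the subscripts $\pi$ for $\pi^+\pi^-$ and $K$ for $K^0\bar K^0$.

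Appendix A shows that Eq. (5) and SU(3) imply

$$\xi=1,\qquad z=u_\pi-u_K,\qquad v_K=v_\pi-q_d\,y, \tag{12}$$

$$y=1-u_\pi+u_{K^-K^0}+u_{K^+K^-},\qquad |a_4-\bar a_4|=2x\sin\gamma\,|u_{K^-K^0}|. \tag{13}$$

These hold for annihilation, exchange and charm penguin amplitudes of any size. SU(3) also fixes $x$. With the usual factorizable correction [14],

$$x=\frac{f_K}{f_\pi}\left|\frac{\lambda^{(s)}}{\lambda^{(d)}X_d}\right|\left[\frac{2\,{\rm Br}(\pi^-\pi^0)}{{\rm Br}(\pi^-\bar K^0)}\right]^{1/2}=0.182,\qquad k=0.0396. \tag{14}$$

Solving Eq. (11) gives

$$u_m=\frac{d_m-\bar d_m}{2i\sin\alpha},\qquad v_m=\frac{d_me^{-i\alpha}-\bar d_me^{i\alpha}}{2i\sin\alpha},\qquad\text{so}\qquad |u_m|,\,|v_m|\le\frac{\sqrt{n_m}}{\sin\alpha}. \tag{15}$$

## III. Amplitude Parameters from Data

### A. General expressions

If $v-w=V\ne0$, then ${\rm Re}(vV^*)=U\equiv\frac12(|V|^2+|v|^2-|w|^2)$. Therefore

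$$v=F_\pm(V;|v|,|w|)\equiv\frac{U\pm i\sqrt{|v|^2|V|^2-U^2}}{V^*}. \tag{16}$$

Given $x$ and $\xi$, the charged $B$ decays thus determine

$$a_1=F_-(X;|a_1|,|a_4|),\qquad \bar a_1=F_+(\bar X;|\bar a_1|,|\bar a_4|). \tag{17}$$

The choice of signs is justified in Sec. IV B.

Next, square $a_2=a_1+xqz-xye^{-i\gamma}$ and subtract the CP-conjugate equation. The terms $x^2|y|^2$ and $x^2q^2|z|^2$ cancel, leaving

$$\frac{\Delta_1-\Delta_2}{x}={\rm Re}\Big[\big(e^{i\gamma}a_1-e^{-i\gamma}\bar a_1+2ixqz\sin\gamma\big)y^*-q\,(a_1-\bar a_1)z^*\Big]. \tag{18}$$

This relation is exact in the isospin limit. The coefficient of $y^*$ turns out to be almost imaginary, so Eq. (18) measures ${\rm Im}\,y$. To obtain $D$ we still need ${\rm Im}\,z$, and we give two ways to find it.

### B. The SU(3) limit with all topologies

The $\pi\pi$ data fix $u_\pi$ and $v_\pi$ through the isospin triangles [16]. Let $A$ and $S$ be the $\pi^+\pi^-$ asymmetries. The $\pi^0\pi^0$ amplitude is $d_\pi-X_d$, so

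$$\begin{gathered}|d_\pi|^2=n_\pi(1+A),\qquad d_\pi\bar d_\pi^{\,*}=n_\pi\big(\pm\sqrt{1-A^2-S^2}+iS\big),\\ {\rm Re}\big(d_\pi X_d^*+\bar d_\pi X_d\big)=|X_d|^2+n_\pi-n_{\pi^0\pi^0}.\end{gathered} \tag{19}$$

The first line gives $d_\pi$ and $\bar d_\pi$ up to a common phase, and the second gives that phase.

One cannot simply set $z=u_\pi$, because $u_\pi$ contains the difference of up and charm penguins. By Eq. (12) this contamination is exactly $u_K$. Equations (11) and (12) give

$$n_K\,A_{\rm CP}(K^0\bar K^0)=2\sin\alpha\;{\rm Im}\big[(u_\pi-z)(v_\pi-q_dy)^*\big]. \tag{20}$$

The data make $v_\pi$ almost real, so Eq. (20) measures ${\rm Im}\,z$.

The real parts of $y$ and $z$ enter Eqs. (18) and (20) with small coefficients. It is enough to bound them using Eqs. (12), (13) and (15):

$$|z-u_\pi|\le\frac{\sqrt{n_K}}{\sin\alpha},\qquad |y-1+u_\pi|\le\frac{\sqrt{n_{K^-K^0}}+\sqrt{n_{K^+K^-}}}{\sin\alpha}. \tag{21}$$

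Equations (10) and (17)–(21) confine $D$ to an interval fixed by observables. The magnitude of the dominant $K\pi$ penguin is never related to a $b\to d$ amplitude.

### C. Relations from SCET

The second method starts from

$$\eta\equiv y+z-1. \tag{22}$$

At leading power in $\Lambda/m_b$, and to all orders in $\alpha_s$, the isovector amplitudes factorize into terms in which one meson $M$ is emitted and the other, $M'$, absorbs the spectator [1,19]. In the notation of Ref. [1], the first operator in Eq. (5) gives the color-allowed amplitude

$$T_M=f_M\big[\langle c_{1u}\rangle_M\,\zeta^{BM'}+\langle b_{1u}\zeta_J^{BM'}\rangle_M\big].$$

It also gives a color-suppressed amplitude $C_M$, with $c_{2u},b_{2u}$ in place of $c_{1u},b_{1u}$.

The second operator in Eq. (5) differs from the first by interchanging the flavors of the two outgoing quarks. Hard matching is flavor blind, so this interchanges $T_M$ and $C_M$. Penguin contractions are isoscalar and cancel in $X$ and $Y$. Thus

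$$X\propto\lambda(T_K+C_\pi)+\kappa\lambda_t(C_K+T_\pi),\qquad Y\propto\lambda C_\pi+\kappa\lambda_tT_\pi,$$

and

$$\eta=\frac{T_\pi-T_K}{T_K+C_\pi},\qquad \xi-1=\eta+\frac{C_K-C_\pi}{T_K+C_\pi}. \tag{23}$$

Only color-allowed amplitudes occur in the numerator of $\eta$. Their relative phase requires both a hard loop and SU(3) breaking. Beyond leading power, Appendix A shows that in the SU(3) limit $\eta$ consists only of annihilation and exchange. An SU(3)-symmetric correction to the color-suppressed amplitude therefore cannot generate $\eta$, whatever its size or phase.

For any $\eta$ the system can be solved in closed form. Put

$$G=e^{-i\gamma}+q,\qquad w=a_1+xq(1+\eta),\qquad \bar w=\bar a_1+xq(1+\eta).$$

Equation (8) becomes $a_2=w-xyG$ and $\bar a_2=\bar w-xyG^*$. The unknown $y$ cancels in

$$V\equiv G^*a_2-G\bar a_2=G^*w-G\bar w.$$

Applying Eq. (16) to this third triangle gives

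$$y=\frac{G^*w-F_-\big(V;|Ga_2|,|G\bar a_2|\big)}{x|G|^2},\qquad z=1+\eta-y. \tag{24}$$

Equations (9), (10), (17) and (24) give $L$ and $D$ explicitly in terms of $x,\xi,\eta$ and the rates and asymmetries of the three well measured $K\pi$ modes.

### D. Estimate of uncertainties

The relations above are exact under their stated assumptions. The following ranges are estimates, as are the theory errors in Refs. [1,9,10].

- We take $\delta x/x=\pm0.10$, about half of the SU(3) correction included in Eq. (14).
- We take $\delta q/q=\pm0.10$ for the Wilson coefficients, the CKM elements and $O_{7,8}$. In Ref. [1] these operators change the coefficient of the color-allowed electroweak penguin by 7%.
- We take $\pm0.10$ for both ${\rm Re}\,\xi$ and ${\rm Im}\,\xi$. Factorization estimates of SU(3) breaking give about 10% in the magnitude and less than $5^\circ$ in the phase [4,20].
- For $\eta$, the pure annihilation mode $K^+K^-$ sets the scale $\sqrt{n_{K^+K^-}}=0.09$. A real 15% deviation of $T_\pi/T_K$ from one adds $0.15z\simeq0.13+0.04i$. We take ${\rm Re}\,\eta=0\pm0.16$ and ${\rm Im}\,\eta=0\pm0.10$.

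Like Refs. [1,9,10], we work in the isospin limit. First-order isospin breaking in the dominant penguin preserves the form of Eq. (8) and only shifts $\xi$ and $z$ [21]. QED corrections to $I_{K\pi}$ are a few per mille [22] and are not included.

## IV. Implications

### A. The decays $B\to\pi\pi$ and $B\to K\bar K$

Table I gives

$$n_\pi=0.5454,\quad n_{\pi^0\pi^0}=0.3149,\quad n_K=0.1229,\quad n_{K^-K^0}=0.1246,\quad n_{K^+K^-}=0.0080.$$

The upper sign in Eq. (19) gives $|u_\pi|=0.30$ and $|v_\pi|=0.67$. This is excluded, since Eqs. (12), (15) and (21) then require $|v_\pi|<0.41$.

The lower sign leaves two values of the common phase. They predict $A_{\rm CP}(\pi^0\pi^0)=+0.51$ and $-0.83$, and the data select the first. For it, $d_\pi=-0.609+0.589i$ and $\bar d_\pi=0.011-0.612i$, so

$$u_\pi=0.600+0.310i,\qquad v_\pi=0.284+0.004i. \tag{25}$$

The experimental error on ${\rm Im}\,u_\pi$ is $0.05$, mostly from ${\rm Br}(\pi^0\pi^0)$ and ${\rm Br}(\pi^-\pi^0)$.

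The two radii in Eq. (21) are $0.351$ and $0.443$. Writing $y=y_r+iy_i$ and $z=z_r+iz_i$, we obtain

$$0.24\le z_r\le0.96,\qquad -0.05\le y_r\le0.85,\qquad -0.76\le y_i\le0.14. \tag{26}$$

### B. The decays $B\to K\pi$

The inputs are $|a_1|^2=1.1344$, $|\bar a_1|^2=1.0748$, $|a_2|^2=0.8256$, $|\bar a_2|^2=0.9752$, $|a_4|^2=0.997$ and $|\bar a_4|^2=1.003$. For $\xi=1$ we have $X=-0.0448-0.1660i$, and Eq. (17) gives

$$a_1=-1.0417-0.2219i,\qquad \bar a_1=-1.0364+0.0256i. \tag{27}$$

Equations (13) and (15) require $|a_4-\bar a_4|\le0.12$. The signs chosen in Eq. (17) give $0.08$. Reversing both gives $0.93\pm0.23$, and reversing one gives about $1.9$. Reversing both would also make the sign of the penguin opposite to that found in Eq. (25).

Equation (18) now reads

$$-y_i=\frac{0.575-0.003z_r-0.162z_i-(0.177-0.218z_i)\,y_r}{1.997-0.218z_r}. \tag{28}$$

#### 1. Bound on the CP sum rule with all topologies

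We work first at the central values of the data. Equation (20) with $A_{\rm CP}(K^0\bar K^0)=0$, together with Eq. (21), implies

$$|z_i-0.310|\le0.351\,\frac{|{\rm Im}\,v_K|}{{\rm Re}\,v_K}. \tag{29}$$

From Eqs. (12), (25) and (26), ${\rm Re}\,v_K\ge0.257$ and $|{\rm Im}\,v_K|\le0.028$. Hence $0.27\le z_i\le0.35$.

The right side of Eq. (28) is monotonic in each of $z_r$, $z_i$ and $y_r$ separately. Its extremes therefore lie at corners of the allowed box. The minimum is at $(z_r,z_i,y_r)=(0.24,0.27,0.85)$ and the maximum is at $(0.96,0.27,-0.05)$, giving

$$0.22\le-y_i\le0.30. \tag{30}$$

This improves the bound on $|{\rm Im}\,v_K|$ to $0.014$, and Eq. (29) then gives $0.29\le z_i\le0.33$. Since $D=k(z_i-y_i)$,

$$\boxed{\,0.020\le D\le0.025,\qquad -0.028\le I_{K\pi}\le-0.022\,} \tag{31}$$

The assumptions are isospin, the neglect of $O_{7,8}$, and the SU(3) relations (12)–(14). No expansion in $\alpha_s$ or $\Lambda/m_b$ of a hadronic matrix element has been made, apart from the factor $f_K/f_\pi$ in $x$.

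The endpoints have an experimental error of about $0.005$. The largest part comes from $A_{\rm CP}(K^0\bar K^0)$, for which Eq. (20) gives $\delta z_i\simeq0.4\,n_K/(2\,{\rm Re}\,v_K)=0.09$, or $\delta D\simeq0.0035$. The $\pi\pi$ data and the $K\pi$ data each contribute less than $0.003$. SU(3) breaking is not included in Eq. (31). For example, a 30% change in $z_i$ would shift $D$ by $0.004$.

The sign of $D$ does not depend on the $K^0\bar K^0$ asymmetry. Without that measurement, Eq. (21) still gives $-0.041\le z_i\le0.661$. Evaluating $z_i-y_i$ at the corners then yields

$$0.006<D<0.037. \tag{32}$$

#### 2. Both sum rules from the closed solution

For $\xi=1$ and $\eta=0$ we have $G=1.0659-0.9121i$ and $V=0.1734-1.9416i$. Then $F_-=-0.8200-0.9759i$, and Eq. (24) gives

$$y=0.110-0.285i,\qquad z=0.890+0.285i. \tag{33}$$

The other orientation, $F_+$, gives $|y|\simeq5$ and violates Eq. (21). The relative phase of $y$ and $z$ is close to $-90^\circ$, far outside the range used for Eq. (4).

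Appendix B gives the dependence on the theory parameters. With $\delta\xi=\xi-1$, to first order

$$\begin{aligned}10^3D&=22.6+25\frac{\delta x}{x}+32\frac{\delta q}{q}+25\,{\rm Re}\,\delta\xi+6\,{\rm Im}\,\delta\xi-2\,{\rm Re}\,\eta+34\,{\rm Im}\,\eta,\\ 10^3L&=14.8+50\frac{\delta x}{x}+56\frac{\delta q}{q}+23\,{\rm Re}\,\delta\xi+13\,{\rm Im}\,\delta\xi+36\,{\rm Re}\,\eta+{\rm Im}\,\eta.\end{aligned} \tag{34}$$

Adding the ranges of Sec. III D in quadrature,

$$\boxed{\begin{aligned}D&=0.023\pm0.003_{\rm exp}\pm0.006_{\rm th},\\ L&=0.015\pm0.004_{\rm exp}\pm0.010_{\rm th},\\ I_{K\pi}&=-0.025\pm0.007.\end{aligned}} \tag{35}$$

Other ranges can be inserted in Eq. (34). The more cautious choice ${\rm Re}\,\delta\xi=\pm0.3$ of Ref. [10] raises the total error on $D$ from $0.007$ to $0.010$.

Equations (31) and (35) share the $K\pi$ input but obtain ${\rm Im}\,z$ from different data. Their agreement is a check on the assumed size of annihilation. The first method gives $-0.01\le{\rm Im}\,\eta\le0.11$, with an experimental error of about $0.12$.

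The size of $D$ is easy to understand. At lowest order in $x$, with $a_1\simeq\bar a_1\simeq-1$, Eq. (18) becomes $\Delta_1-\Delta_2\simeq-2xy_i\sin\gamma$. For $\eta=0$ this gives $D\simeq2xq(\Delta_1-\Delta_2)$, about a quarter of the measured difference of asymmetries.

#### 3. Prediction for $\bar B^0\to\pi^0\bar K^0$

Equations (3) and (35) give $\Delta_3=-0.085\pm0.020$ and $1+R_3=0.81$, so

$$A_{\rm CP}(\pi^0\bar K^0)=-0.105\pm0.025. \tag{36}$$

Setting $D=0$ would give $-0.133$. The error in Eq. (36) is dominated by the two charged $B$ asymmetries. The measured sums, $D=0.11\pm0.08$ and $L=0.11\pm0.06$, are both within $2\sigma$ of Eq. (35).

### C. Can the CP sum rule be exact?

Isospin alone does not imply $D=0$, contrary to the statement in Refs. [12]. The isovector parts of the two operators in Eq. (5) are distinct operators, and the Wigner–Eckart theorem gives each its own reduced matrix elements.

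For an explicit counterexample, take $T=1$, $C=-i$ and $A=E=0$ in Appendix A. These amplitudes respect Eq. (5) and SU(3), and hence isospin. They have $y=(1-i)/2$ and $z=(1+i)/2$, so $D=k\neq0$.

An accidental zero is also disfavored. Setting $z_i=y_i$ in Eq. (28) and using Eq. (26) gives ${\rm Im}\,\eta\le-0.43$. This is almost five times the $K^+K^-$ amplitude.

At the other extreme, $|I_{K\pi}|=0.09$ [11] needs $|{\rm Im}(z+\xi y^*)|\simeq2.0$ for the value of $k$ in Eq. (14). We find about $0.6$. If such a value were measured, SU(3) breaking of the usual size could not explain it.

## V. Conclusions

The correction to the $K\pi$ CP sum rule depends on two imaginary parts that vanish at leading order in SCET. Both can be extracted from data. One follows from the difference of the $\pi^0K^-$ and $\pi^+K^-$ asymmetries. The other follows either from $\pi\pi$ and $K^0\bar K^0$ decays, with all topologies kept, or from factorization of the color-allowed amplitudes.

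The two determinations agree. The first gives the bound in Eq. (31), which rests on flavor symmetry rather than on a model of power corrections. The second gives $I_{K\pi}=-0.025\pm0.007$ and $L=0.015\pm0.011$. It halves both errors in Eq. (4) while removing the assumption of small strong phases. Its theory error remains an estimate, and Eq. (34) shows how it depends on each input.

Percent-level measurements of $I_{K\pi}$ should be compared with this value rather than with zero. A better measurement of the direct CP asymmetry in $B^0\to K_SK_S$ would reduce the largest experimental error in the bound.

## Appendix A: SU(3) amplitudes

We use the standard tensor method [23]. Write the bracket in Eq. (5) as $H^{ij}_k(\bar q_ib)(\bar q_jq^k)$. Its nonzero entries are

$$H^{uf}_u=\lambda C_1+\kappa\lambda_tC_2,\qquad H^{fu}_u=\lambda C_2+\kappa\lambda_tC_1.$$

Let $B_i$ be the $\bar B$ triplet and $M$ the traceless meson matrix, with $M^u_u\supset\pi^0/\sqrt2$ and $M^d_d\supset-\pi^0/\sqrt2$. The invariants that contain no trace of $H$ are

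$$H^{ij}_k\Big[r_1(BM)_iM^k_j+r_2(BM)_jM^k_i+r_3B_i(M^2)^k_j+r_4B_j(M^2)^k_i\Big],$$

with arbitrary complex $r_n$. The traces of $H$ and all of $H_3$ contribute

$$\mathsf P\,(BM^2)_f+\tfrac12\mathsf P'B_f\,{\rm tr}M^2.$$

Here $\mathsf P$ and $\mathsf P'$ are linear in $\lambda$ and $\lambda_t$, with arbitrary coefficients that do not depend on $f$.

Define $T=C_1r_1+C_2r_2$, $C=C_1r_2+C_2r_1$, $A=C_1r_3+C_2r_4$ and $E=C_1r_4+C_2r_3$. They appear in the combinations

$$\mathsf T=\lambda T+\kappa\lambda_tC,\quad \mathsf C=\lambda C+\kappa\lambda_tT,\quad \mathsf A=\lambda A+\kappa\lambda_tE,\quad \mathsf E=\lambda E+\kappa\lambda_tA.$$

This reproduces the relations of Refs. [14,15]. For $f=s$, up to a common normalization,

$$a_1=\mathsf P+\mathsf A+\mathsf T+\mathsf C,\quad a_2=\mathsf P+\mathsf T,\quad a_3=\mathsf P-\mathsf C,\quad a_4=\mathsf P+\mathsf A.$$

Thus $X=\mathsf T+\mathsf C$ and $Y=\mathsf C+\mathsf A$. Comparison with Eq. (8) gives

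$$\xi=1,\qquad y=\frac{C+A}{T+C},\qquad z=\frac{T+E}{T+C},\qquad \eta=\frac{A+E}{T+C}.$$

For $f=d$ the amplitudes are

$$\begin{aligned}\sqrt2A(\pi^-\pi^0)&=\mathsf T+\mathsf C, & A(K^-K^0)&=\mathsf P+\mathsf A,\\ A(\pi^+\pi^-)&=\mathsf T+\mathsf E+\mathsf P+\mathsf P', & A(K^0\bar K^0)&=\mathsf P+\mathsf P',\\ A(\pi^0\pi^0)&=-\mathsf C+\mathsf E+\mathsf P+\mathsf P', & A(K^+K^-)&=\mathsf E+\mathsf P'.\end{aligned}$$

Dividing by $|\lambda^{(d)}|(T+C)$, we find

$$d_\pi-d_K=ze^{i\alpha}-q_dy,\qquad d_{K^-K^0}+d_{K^+K^-}+X_d-d_\pi=ye^{i\alpha}-q_dz.$$

These are identities in the CKM factors. They give Eq. (12) and the first relation in Eq. (13). The second relation in Eq. (13) holds because $a_4$ and $A(K^-K^0)$ are both $\mathsf P+\mathsf A$. Comparing $\mathsf T+\mathsf C$ for $f=s$ and $f=d$ gives Eq. (14) without the factor $f_K/f_\pi$.

## Appendix B: Error propagation

At the solution (33), $a_2=-0.8964-0.1485i$ and $\bar a_2=-0.9856+0.0626i$. Write $a_2=\mu a_1+\nu a_4$ with real coefficients, and likewise for $\bar a_2$. Then $(\mu,\nu)=(0.601,0.272)$ and $(\bar\mu,\bar\nu)=(1.173,-0.232)$.

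Let $\delta_0$ denote a variation at fixed $y$, with $z=1+\eta-y$. Varying $|a_1|^2$, $|a_4|^2=|a_1-X|^2$ and $|a_2|^2=|a_1-Y|^2$, and eliminating $\delta a_1$, gives

$$x\,{\rm Re}(a_2^*G\,\delta y)=e\equiv\tfrac12\big(\mu\,\delta|a_1|^2+\nu\,\delta|a_4|^2-\delta|a_2|^2\big)+\nu\,{\rm Re}(a_4^*\delta X)-{\rm Re}(a_2^*\delta_0Y).$$

The CP-conjugate equation is $x\,{\rm Re}(\bar a_2^*G^*\delta y)=\bar e$. Solving the pair,

$${\rm Re}\,\delta y=-3.01e-3.04\bar e,\qquad {\rm Im}\,\delta y=-3.10e+2.56\bar e.$$

Equations (9) and (10) then give

$$\delta D=\delta_0D+0.246e-0.203\bar e,\qquad \delta L=\delta_0L-0.114e-0.115\bar e.$$

| Unit change in | $e$ | $\bar e$ | $\delta D$ | $\delta L$ |
|---|---|---|---|---|
| $\ln x$ | $-0.127$ | $-0.053$ | $0.025$ | $0.050$ |
| ${\rm Re}\,\xi$ | $0.032$ | $-0.027$ | $0.025$ | $0.023$ |
| ${\rm Im}\,\xi$ | $0.002$ | $-0.004$ | $0.006$ | $0.013$ |
| ${\rm Re}\,\eta$ | $-0.107$ | $-0.118$ | $-0.002$ | $0.036$ |
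| ${\rm Im}\,\eta$ | $-0.018$ | $0.007$ | $0.034$ | $0.001$ |
| $A_{\rm CP}(\pi^0K^-)$ | $0.332$ | $-0.648$ | $0.213$ | $0.037$ |
| $A_{\rm CP}(\pi^+K^-)$ | $-0.450$ | $0.450$ | $-0.202$ | $-0.001$ |
| $A_{\rm CP}(\pi^-\bar K^0)$ | $0.136$ | $0.116$ | $0.010$ | $-0.029$ |
| $\ln{\rm Br}(\pi^0K^-)$ | $0.341$ | $0.630$ | $-0.044$ | $-0.111$ |
| $\ln{\rm Br}(\pi^+K^-)$ | $-0.413$ | $-0.488$ | $-0.003$ | $0.103$ |
| $\ln{\rm Br}(\pi^-\bar K^0)$ | $0.135$ | $-0.116$ | $0.034$ | $-0.017$ |

*Table II. Derivatives of the closed solution. The last row includes the induced change in $x$.*

A change in $q$ is equivalent to $\delta\xi=\delta q/q$ together with $\eta=z\,\delta q/q$. The uncertainty in $\gamma$ changes $D$ and $L$ by less than $10^{-3}$. The first five rows give Eq. (34). The last six, multiplied by the errors in Table I, give the experimental errors in Eq. (35).

## References

[1] C. W. Bauer, I. Z. Rothstein and I. W. Stewart, Phys. Rev. D 74, 034010 (2006), hep-ph/0510241.

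[2] H. J. Lipkin, Phys. Lett. B 445, 403 (1999); M. Gronau and J. L. Rosner, Phys. Rev. D 59, 113002 (1999).

[3] D. Atwood and A. Soni, Phys. Rev. D 58, 036005 (1998).

[4] M. Gronau, Phys. Lett. B 627, 82 (2005), hep-ph/0508047.

[5] Belle II Collaboration, arXiv:2310.06381.

[6] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[7] M. Burgos Marcos, M. Reboud and K. K. Vos, arXiv:2504.05209.

[8] M. Gronau, D. Pirjol and J. Zupan, arXiv:1001.0702.

[9] G. Bell, M. Beneke, T. Huber and X.-Q. Li, arXiv:1507.03700.

[10] R. Fleischer, R. Jaarsma, E. Malami and K. K. Vos, Eur. Phys. J. C 78, 943 (2018), arXiv:1806.08783; see also E. Malami, arXiv:2604.17496.

[11] W.-S. Fang, T. Huber, X.-Q. Li, E. Malami and G. Tetlalmatzi-Xolocotzi, arXiv:2604.19612.

[12] B. Bhattacharya and D. London, arXiv:2606.02538; B. Bhattacharya, M. Bouchard, A. Jean, D. London and I. Ray, arXiv:2607.27202.

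[13] B. Bhattacharya et al., arXiv:2505.11492.

[14] M. Neubert and J. L. Rosner, Phys. Lett. B 441, 403 (1998); Phys. Rev. Lett. 81, 5076 (1998).

[15] M. Gronau, D. Pirjol and T.-M. Yan, Phys. Rev. D 60, 034021 (1999).

[16] M. Gronau and D. London, Phys. Rev. Lett. 65, 3381 (1990).

[17] J. Charles, Phys. Rev. D 59, 054007 (1999).

[18] M. Imbeault, A. Lemerle, V. Pagé and D. London, Phys. Rev. Lett. 92, 081801 (2004).

[19] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B 606, 245 (2001); C. W. Bauer, D. Pirjol, I. Z. Rothstein and I. W. Stewart, Phys. Rev. D 70, 054015 (2004).

[20] M. Neubert, JHEP 02 (1999) 014.

[21] M. Gronau, Y. Grossman, G. Raz and J. L. Rosner, Phys. Lett. B 635, 207 (2006).

[22] M. Beneke, P. Böer, J.-N. Toelstede and K. K. Vos, JHEP 11 (2020) 081, arXiv:2008.10615.

[23] M. J. Savage and M. B. Wise, Phys. Rev. D 39, 3346 (1989); M. Gronau, O. F. Hernández, D. London and J. L. Rosner, Phys. Rev. D 50, 4529 (1994).
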